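\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}

\title{A Counting Proof of Fixation and Fluctuation for Excitable Automata on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bello and Sivakoff proved that the cyclic cellular automaton and the Greenberg--Hastings model on the $(d+1)$-regular tree, with $\kappa$ colors, threshold $\theta$ and a uniformly random initial coloring, fixate when $\kappa(\theta-3\sqrt{d\ln d})\ge d$ and fluctuate when $\kappa(\theta-1)\le d-\sqrt{6d\kappa\ln d}$. We give a short proof of both theorems, including the tail bound for the last excitation time. If either conclusion fails, then counting edges produces arbitrarily large finite subtrees whose initial coloring is atypical, and a union bound shows that there are none. The same argument also enlarges the known fixation region for the cyclic automaton with small $\theta$.
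\end{abstract}

\section{Introduction}

In the cyclic cellular automaton (CCA)~\cite{BG,Fisch} and the Greenberg--Hastings model (GHM)~\cite{GH}, every vertex of a graph moves around a cycle of $\kappa$ colors, prompted by its neighbors. We consider these two models of excitable media on the $(d+1)$-regular tree $T_d$. Throughout, $d\ge2$, $\kappa\ge3$ and $\theta\ge2$ are integers, and colors are elements of $\mathbb Z/\kappa\mathbb Z$.

Write $\xi_t$ and $\gamma_t$ for the CCA and GHM colorings at time $t\in\mathbb Z_{\ge0}$. At \emph{step $t$}, which leads from time $t$ to time $t+1$, all vertices update at once:
\begin{align*}
\xi_{t+1}(v)&=\begin{cases}
\xi_t(v)+1&\text{if at least $\theta$ neighbors $w$ of $v$ have }\xi_t(w)=\xi_t(v)+1,\\
\xi_t(v)&\text{otherwise;}
\end{cases}\\
\gamma_{t+1}(v)&=\begin{cases}
\gamma_t(v)+1&\text{if $\gamma_t(v)\ne0$, or at least $\theta$ neighbors $w$ of $v$ have }\gamma_t(w)=1,\\
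0&\text{otherwise.}
\end{cases}
\end{align*}
Under $\PP$, the initial colors are independent and uniform. A vertex \emph{fluctuates} if its color changes at infinitely many steps. A model \emph{fluctuates} if all vertices do, and \emph{fixates} if none does. In GHM a vertex of color $1$ is called \emph{excited}, and fixation means that each vertex eventually stays at $0$. Fix a root $\rho\in T_d$ and let $\tau=\sup\{t:\gamma_t(\rho)=1\}$, with $\sup\emptyset=0$.

Our purpose is to give a simpler proof of the two main theorems of Bello and Sivakoff~\cite[Theorems 1.1 and 1.2]{BS}.

\begin{theorem}\label{thm:fix}
Let $d\ge3$ and $\kappa\bigl(\theta-3\sqrt{d\ln d}\bigr)\ge d$. Then both models almost surely fixate on $T_d$, and for GHM,
\[
\PP(\tau>n)\le d^{-3n}\qquad\text{for every integer }n\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm:fluc}
Let $d\ge4$ and $\kappa(\theta-1)\le d-\sqrt{6d\kappa\ln d}$. Then almost surely both models fluctuate on $T_d$, and $\xi_{n\kappa}$ and $\gamma_{n\kappa}$ converge at every vertex as $n\to\infty$.
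\end{theorem}

The hypotheses and conclusions are those of~\cite{BS}, except that the tail bound there is $d^{-n}$. Changing only the numerical estimates at the end of our proofs gives two further results.

\begin{theorem}\label{thm:small}
If $\kappa(\theta-1)>\bigl(e(d+1)\bigr)^{1+\frac1{\theta-1}}$, then both models almost surely fixate on $T_d$.
\end{theorem}

This contains~\cite[Theorem 1.3]{BS}. For $\theta=2$, it lowers the number of colors sufficient for CCA fixation from $12d^3$ to about $e^2d^2$. We do not revisit the separate criterion for GHM in~\cite[Theorem 1.4]{BS}. The next statement is~\cite[Corollary 1.5]{BS} with the scale $\sqrt{d\ln d}$ reduced to $\ln d$.

\begin{corollary}\label{cor:sharp}
Let $\kappa$ and $\theta$ depend on $d$ so that $\max(\theta,d/\kappa)/\ln d\to\infty$. For all sufficiently large $d$, both models almost surely
\begin{enumerate}
\item[a)] fixate, if $\liminf_{d\to\infty}\kappa\theta/d>1$;
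\item[b)] fluctuate, if $\limsup_{d\to\infty}\kappa\theta/d<1$.
\end{enumerate}
\end{corollary}

Most earlier work on these models concerns lattices. On $\mathbb Z$ with threshold one, Fisch~\cite{Fisch} showed that CCA fixates exactly when $\kappa\ge5$, as Bramson and Griffeath~\cite{BG} had shown for its asynchronous version. Higher thresholds with large neighborhoods in $\mathbb Z^2$ were studied by Fisch, Gravner and Griffeath~\cite{FGG} and by Durrett and Griffeath~\cite{DG}. Gravner, Lyu and Sivakoff~\cite{GLS} treated three colors and threshold one on general graphs, including infinite trees.

The only previous proof of Theorems~\ref{thm:fix} and~\ref{thm:fluc} that we know is the one in~\cite{BS}. It finds infinite stable structures in the initial coloring: rigid forts for fixation, and rainbow subtrees for fluctuation. For each kind, it bounds the smallest fixed point of a Galton--Watson recursion, shows that the structures meet every ray from the root, and analyzes the dynamics on the finite tree that remains. Here we need no stable structures or recursions. At the first step when a vertex misbehaves, the update rule gives an inequality between its initial surroundings and the number of its neighbors that misbehaved earlier. We sum this inequality over a suitable finite subtree. The second quantity averages to less than one, because a tree has fewer edges than vertices, and what remains is a large deviation of the initial coloring.

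The pattern of an edge count followed by a union bound over connected sets comes from bootstrap percolation. Balogh, Peres and Pete~\cite[Theorem 1.4]{BPP} use it on graphs with anchored expansion, in a different part of their paper from the one adapted in~\cite{BS}; see also~\cite{Riedl} for a related extremal bound on trees. What we add is that this pattern applies to both phases of these non-monotone automata. The pigeonhole steps in Lemmas~\ref{lem:heavy} and~\ref{lem:light}, and the tracing of a GHM excitation backward in time, are adapted from~\cite{BS}. Apart from standard tail bounds for sums of independent indicators, everything we use is proved below.

\section{Proof of Fixation}\label{sec:fix}

We write $\zeta_t$ for either $\xi_t$ or $\gamma_t$. A \emph{subtree} always means a finite connected set of vertices containing $\rho$. For a subtree $S$ and a function $f$ on vertices, let $f(S)=\sum_{v\in S}f(v)$.

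\begin{definition}
Let $X(v)=|\{w\sim v:\zeta_0(w)=\zeta_0(v)+1\}|$. A subtree $S$ is \textbf{heavy} if $X(S)>(\theta-1)|S|$.
\end{definition}

The following edge count is used in both phases.

\begin{lemma}\label{lem:edges}
Given $\sigma:T_d\to\mathbb Z_{\ge0}\cup\{\infty\}$, let $C$ be the component of $\rho$ in $\{v:\sigma(v)<\infty\}$, with $C=\emptyset$ if $\sigma(\rho)=\infty$, and let
\[
Y(v)=|\{w\sim v:\sigma(w)<\sigma(v)\}|.
\]
If $0\le n<|C|\le\infty$, then there is a subtree $S\subseteq C$ with $|S|>n$ and $Y(S)<|S|$.
\end{lemma}

\begin{proof}
For $t\ge\sigma(\rho)$, let $S_t$ be the component of $\rho$ in $\{v:\sigma(v)+\dist(\rho,v)\le t\}$. These sets are finite and increase to $C$, so some $S=S_t$ has more than $n$ vertices. If $v\in S$, $w\sim v$ and $\sigma(w)<\sigma(v)$, then $w\in S$, since passing from $v$ to $w$ lowers $\sigma$ by at least one and raises the distance by at most one. Thus each pair $(v,w)$ counted by $Y(S)$ is an edge of $S$. No edge is counted in both directions, so $Y(S)\le|S|-1$.
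\end{proof}

The next lemma holds for every initial coloring.

\begin{lemma}\label{lem:heavy}{\ }
\begin{enumerate}
\item[i)] For CCA: if $\kappa(\theta-1)>d$ and $\rho$ fluctuates, there are arbitrarily large heavy subtrees.
\item[ii)] For GHM: if $\tau>n\ge0$, there is a heavy subtree with more than $n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the first step at which $v$ changes color (for CCA) or becomes excited (for GHM), and $\sigma(v)=\infty$ if there is none. With $C$ and $Y$ as in Lemma~\ref{lem:edges}, we claim that
\begin{equation}\label{eq:heavy}
X(v)+Y(v)\ge\theta\qquad\text{for all }v\in C.
\end{equation}
Put $t=\sigma(v)$. In CCA, at least $\theta$ neighbors $w$ have $\xi_t(w)=\xi_t(v)+1=\xi_0(v)+1$. Each of them either had this color initially or changed color before step $t$, which gives~\eqref{eq:heavy}. In GHM, $v$ has color $0$ and at least $\theta$ excited neighbors at time $t$. Hence $X(v)\ge\theta$ if $t=0$, and $Y(v)\ge\theta$ if $t\ge1$.

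Summing~\eqref{eq:heavy} shows that the subtrees provided by Lemma~\ref{lem:edges} are heavy. It remains to see that $C$ is infinite in case (i), and that $|C|>n$ in case (ii).

(i) Suppose that $v$ has at most one fluctuating neighbor, and choose $d$ neighbors whose colors are eventually constant. As $d<\kappa(\theta-1)$, some color $c$ is the final color of at most $\theta-2$ of them. At all late times $v$ then has at most $\theta-1$ neighbors of color $c$, and cannot pass from $c-1$ to $c$. So $v$ does not fluctuate. Every fluctuating vertex therefore has at least two fluctuating neighbors. Since $T_d$ has no cycles, $C$ contains an infinite path.

(ii) Choose $t>n$ with $\gamma_t(\rho)=1$. A vertex excited at a positive time has at least $\theta\ge2$ neighbors excited one time unit earlier. So there is a non-backtracking path $\rho=v_0,\dots,v_{t-1}$ with $v_i$ excited at time $t-i\ge1$. Its $t$ vertices lie in $C$.
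\end{proof}

We now show that large heavy subtrees are unlikely. Put $\mu=(d+1)/\kappa$, the mean of $X(v)$. The first part of the next lemma is the usual bound on lattice animals (see~\cite{Kesten}).

\begin{lemma}\label{lem:count}
There are at most $(e(d+1))^k$ subtrees with $k$ vertices. For each of them, $X(S)$ is a sum of at most $(d+1)k$ independent indicators, and has mean $\mu k$.
\end{lemma}

\begin{proof}
Order the neighbors of each vertex of $T_d$. Visit $S$ in breadth-first order, writing at each vertex $d+1$ bits that mark which neighbors are its children in $S$. The resulting word determines $S$ and has $k-1$ ones. The number of such words is $\binom{(d+1)k}{k-1}\le\binom{(d+1)k}{k}\le(e(d+1))^k$.

Revealing the initial colors outward from $\rho$ shows that the color differences across the edges of $T_d$ are independent and uniform. At most $(d+1)k$ edges meet $S$. The contribution of each to $X(S)$ depends only on its difference, and is $0$ or $1$ because $1\not\equiv-1\pmod\kappa$. The mean follows by linearity.
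\end{proof}

We use the bounds of Hoeffding~\cite[Theorem 1]{Hoeffding} and Chernoff~\cite[Theorems 2.1 and 2.8]{JLR}. If $Z$ is a sum of at most $N$ independent indicators and has mean $m>0$, then for $x\ge0$,
\begin{equation}\label{eq:tails}
\PP(Z\ge m+x)\le e^{-2x^2/N}\qquad\text{and}\qquad\PP(Z\le m-x)\le e^{-x^2/(2m)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Since $1+1/\kappa\le4/3<\sqrt{d\ln d}$, the hypothesis gives $\theta-1\ge\mu+2\sqrt{d\ln d}$. In particular $\kappa(\theta-1)>d$. By Lemma~\ref{lem:count} and~\eqref{eq:tails}, a given subtree with $k$ vertices is heavy with probability at most
\[
\exp\left(-\frac{8kd\ln d}{d+1}\right)\le d^{-6k}.
\]
As $e(d+1)\le d^3$ for $d\ge3$, a union bound gives
\[
\PP(\text{some heavy subtree has more than $n$ vertices})\le\sum_{k>n}d^{-3k}\le d^{-3n}.
\]
By Lemma~\ref{lem:heavy}, this bounds $\PP(\tau>n)$, and also the probability that $\rho$ fluctuates in CCA. Let $n\to\infty$, and note that $\gamma_t(\rho)$ is eventually $0$ when $\tau<\infty$. In both models, $\rho$ almost surely does not fluctuate. The root was arbitrary and $T_d$ is countable, so the theorem follows.
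\end{proof}

\section{Proof of Fluctuation}\label{sec:fluc}

We apply the same argument to the steps at which a vertex fails to advance.

\begin{definition}
A vertex $v$ \textbf{stalls} at step $t$ if $\zeta_{t+1}(v)=\zeta_t(v)$. A subtree $S$ is \textbf{light} if $X(S)<\theta|S|$.
\end{definition}

\begin{lemma}\label{lem:light}
In either model, if $\kappa(\theta-1)<d$ and $\rho$ stalls infinitely often, there are arbitrarily large light subtrees.
\end{lemma}

\begin{proof}
Let $\eta_t(v)=\zeta_t(v)-t\pmod\kappa$. This decreases by one when $v$ stalls, and is otherwise unchanged. Both update rules imply:
\begin{equation}\label{eq:stall}
\text{if $v$ stalls at step $t$, at most $\theta-1$ neighbors $w$ have }\eta_t(w)=\eta_t(v)+1.
\end{equation}
Let $\sigma(v)$ be the first step at which $v$ stalls ($\infty$ if there is none), and define $C$ and $Y$ as in Lemma~\ref{lem:edges}. For $v\in C$ and $t=\sigma(v)$, the colorings $\eta_t$ and $\zeta_0$ agree at $v$ and at all but at most $Y(v)$ of its neighbors. So~\eqref{eq:stall} gives
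\[
X(v)-Y(v)\le\theta-1\qquad\text{for all }v\in C.
\]
Summing shows that the subtrees provided by Lemma~\ref{lem:edges} are light. It remains to see that $C$ is infinite.

Suppose that $v$ has $d$ neighbors that stall only finitely often. At each of them $\eta_t$ is eventually constant, and as $d>\kappa(\theta-1)$, at least $\theta$ of them have the same final value $c$. By~\eqref{eq:stall}, $v$ cannot stall at a late step $t$ with $\eta_t(v)=c-1$. Each stall lowers $\eta_t(v)$ by one, so $v$ stalls only finitely often. Thus a vertex that stalls infinitely often has at least two neighbors that do so too, and $C$ contains an infinite path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluc}]
Put $\nu=d/\kappa$ and $s=\sqrt{6\nu\ln d}$, so that the hypothesis reads $\theta-1\le\nu-s$. Then $s<\nu$, whence $s=6(\nu/s)\ln d>1$ and $\theta<\nu<\mu$. Since $(x-\theta)^2/x$ increases for $x\ge\theta$,
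\[
\frac{(\mu-\theta)^2}{2\mu}\ge\frac{(\nu-\theta)^2}{2\nu}\ge\frac{(s-1)^2}{2\nu}\ge3\ln d-\frac s\nu\ge3\ln d-1.
\]
By Lemma~\ref{lem:count} and~\eqref{eq:tails}, a given subtree with $k$ vertices is light with probability at most $(e/d^3)^k$. The expected number of light subtrees is therefore at most
\[
\sum_{k\ge1}\left(\frac{e^2(d+1)}{d^3}\right)^k,
\]
which is finite for $d\ge4$. By Lemma~\ref{lem:light}, almost surely $\rho$ stalls only finitely often, and the same then holds for all vertices. So each vertex eventually advances at every step. It fluctuates, and its color at time $n\kappa$ is eventually constant.
\end{proof}

\section{Smaller thresholds}

This section is not needed for Theorems~\ref{thm:fix} and~\ref{thm:fluc}. For $Z$ and $m$ as in~\eqref{eq:tails}, we use Chernoff's upper bound~\cite[Theorems 2.1 and 2.8]{JLR}:
\begin{equation}\label{eq:upper}
\PP(Z\ge j)\le e^{-m}(em/j)^j\qquad\text{for }j\ge m.
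\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The hypothesis implies $\kappa(\theta-1)>d+1$. By Lemma~\ref{lem:count} and~\eqref{eq:upper}, the expected number of heavy subtrees with $k$ vertices is at most $r^k$, where
\[
r=e(d+1)\left(\frac{e(d+1)}{\kappa(\theta-1)}\right)^{\theta-1}<1.
\]
So there are almost surely finitely many heavy subtrees, and Lemma~\ref{lem:heavy} gives fixation.
\end{proof}

The conditions of~\cite[Theorem 1.3]{BS} are $\kappa\ge12d^3$ when $d\ge\theta=2$, and $\kappa(\theta-2)\ge9e\,d^{1+1/(\theta-2)}$ when $d\ge\theta\ge3$. They imply ours, because $e^2(d+1)^2<12d^3$ in the first case, and $d+1\le4d/3$ and $(4e/3)^{3/2}<9e$ in the second.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Take $d$ large and consider a subtree with $k$ vertices. In case (a), $\theta/\ln d\to\infty$ and $\theta-1\ge(1+\delta)\mu$ for some fixed $\delta>0$. The function $g(x)=\ln x-1+1/x$ is positive and increasing for $x>1$. By~\eqref{eq:upper}, the subtree is heavy with probability at most
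\[
e^{-k(\theta-1)g((\theta-1)/\mu)}\le e^{-k(\theta-1)g(1+\delta)}\le d^{-6k}.
\]
In case (b), $\mu/\ln d\to\infty$ and $\theta\le(1-\delta)\mu$ for some fixed $\delta>0$. By~\eqref{eq:tails}, the subtree is light with probability at most $e^{-k\delta^2\mu/2}\le d^{-6k}$.

By Lemma~\ref{lem:count}, there are almost surely finitely many heavy subtrees in case (a), where $\kappa(\theta-1)>d$, and finitely many light subtrees in case (b), where $\kappa(\theta-1)<d$. Lemmas~\ref{lem:heavy} and~\ref{lem:light} finish the proof.
\end{proof}

\section{Open questions}

The logarithm in Corollary~\ref{cor:sharp} comes from the number of subtrees, and may be an artifact of the union bound.

\begin{question}
Does Corollary~\ref{cor:sharp} hold if one assumes only that $\theta\to\infty$?
\end{question}

For $\theta=2$, a number of colors linear in $d$ suffices for GHM to fixate~\cite[Theorem 1.4]{BS}, while Theorem~\ref{thm:small} asks for quadratically many.

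\begin{question}
Is there a constant $K$ such that CCA with $\theta=2$ almost surely fixates on $T_d$ whenever $\kappa\ge Kd$?
\end{question}

\end{document}
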